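\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{automata, arrows.meta}

\newtheorem{theorem}{Theorem}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\tg}{\tilde{\gamma}}

\title{Inapproximability of Sequential Bayesian Persuasion:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of persuading a far-sighted agent in a Markov decision process. Gan, Majumdar, Radanovic, and Singla proved that an optimal Markovian signaling strategy is NP-hard to approximate within a factor of $1/\lambda^{1-\epsilon}$, where $\lambda$ counts the states in which the principal has private information. Their proof builds on the inapproximability of {\sc Maximum Independent Set}, and hence on the PCP theorem. We give a short proof that needs only the NP-completeness of {\sc Max-Cut}. Our instance has two actions and lasts three steps, and a single identity describes the agent's best response for all discount factors. The conclusion is also stronger: it is NP-hard to approximate the optimum within any positive factor.
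\end{abstract}

\section{Introduction}

An agent who plans ahead cares about the advice they will receive later. For example, a driver may favor roads on which a navigation app gives reliable traffic reports, so the reports on one road affect decisions made long before that road is reached. \citet{gan2022} modeled such interactions as Bayesian persuasion in a Markov decision process (MDP), where a \emph{principal} commits to a way of disclosing information in each state and an \emph{agent} takes the actions. Their central result (Theorem~2 in their paper) is that, against a \emph{far-sighted} agent, an optimal strategy is NP-hard to approximate within $1/\lambda^{1-\epsilon}$ for every $\epsilon>0$. Here $\lambda$ is the number of states with a non-deterministic prior, and the result holds with a binary external parameter and fixed discount factors.

Their proof is an approximation-preserving reduction from {\sc Maximum Independent Set}, so the hardness gap is supplied by the PCP-based theorem of \citet{zuckerman2006}. The MDP they construct has cycles. Its analysis bounds the agent's reward along arbitrarily long trajectories, and it requires padding when the agent's discount factor is at least $1/2$.

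We show that no gap needs to be imported, because the agent's best response creates one. Suppose that the agent is about to be sent to a random endpoint of a random edge of a graph, and that the principal's advice at node $v$ is worth $x_v\in[0,1]$ to them. Beforehand, the agent may buy an upgrade that lets them \emph{choose} the endpoint. The principal gains only if the upgrade is sold. On an edge $\{u,v\}$, the right to choose is worth
\begin{equation}
\label{eq:choice}
\max\{x_u,x_v\}-\frac{x_u+x_v}{2}=\frac{|x_u-x_v|}{2}.
\end{equation}
Hence, the principal makes the upgrade most attractive by giving perfect advice on one side of a maximum cut and none on the other. At a suitable price, the upgrade can be sold exactly when the graph has a cut of a prescribed size. Figure~\ref{fig:reduction} shows the entire construction.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->, >={Stealth}, semithick, font=\small,
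  every state/.style={thick, fill=gray!10, minimum size=22pt, inner sep=1pt},
  baseline={(current bounding box.center)}]
\node[state, initial, initial text={}] (s0) at (0,0) {$s_0$};
\node[state] (se) at (2.8,1.2) {$s_e$};
\node[state] (s1) at (2.8,-1.2) {$s_1$};
\node[state, fill=blue!15] (su) at (5.6,1.2) {$s_u$};
\node[state, fill=blue!15] (sv) at (5.6,-1.2) {$s_v$};
\node[state, accepting] (sX) at (7.8,0) {$s_X$};
\path
(s0) edge[dashed] node[above, sloped]{$a\ (-p,1)$} (se)
(s0) edge node[below, sloped]{$b\ (0,0)$} (s1)
(se) edge node[above]{$a$} (su)
(se) edge node[pos=0.2, below]{$b$} (sv)
(s1) edge[dashed] (su)
(s1) edge[dashed] (sv)
(su) edge node[above, sloped]{$a,b$} (sX)
(sv) edge node[below, sloped]{$a,b$} (sX);
\end{tikzpicture}
\qquad
\begin{tabular}{crr}
\toprule
 & $\theta_a$ & $\theta_b$\\
\midrule
$a$ & $1$ & $-1$\\
$b$ & $-1$ & $1$\\
\bottomrule
\end{tabular}
\caption{The reduction from {\sc Max-Cut}, drawn for one edge $e=\{u,v\}$. Dashed arrows are random transitions. Each pair in brackets lists the agent's reward and then the principal's. The table gives the agent's rewards in the blue states, the only ones in which the external parameter is uncertain.}
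\label{fig:reduction}
\end{figure}

\subsection{Related Work}

Bayesian persuasion is due to \citet{kamenica2011}. The work closest to ours is that of \citet{gan2022}. Besides the model, we take from them the gadget in which the agent guesses a fair coin, which lets the principal set the value of a state anywhere in $[0,1]$. What changes is how these gadgets are connected and where the gap comes from.

Constant-factor inapproximability of Markovian or stationary strategies is known in several neighboring models. These include finite-horizon persuasion \citep{bernasconi2023}, dynamic mechanism design \citep{zhang2021}, correlated equilibria of stochastic games \citep{gan2025}, and contract design in MDPs \citep{bollini2024}. The last of these reductions starts from vertex cover and, like ours, has a state for every edge and every node. The results of \citet{bernasconi2023} and \citet{gan2025} tolerate a constant violation of the incentive constraints, which we do not consider.

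Two further ingredients of our proof are standard. Giving the follower an initial choice between accepting and refusing is a familiar device in NP-hardness proofs for commitment problems \citep[e.g.,][]{letchford2010,dibangoye2025}. The sum of $|x_u-x_v|$ over all edges is the Lov\'asz extension of the cut function, and we use its usual expression as an average of threshold cuts \citep{lovasz1983}.

\section{The Model}

We follow \citet{gan2022}. An instance consists of finite sets $S$, $A$, and $\Theta$ of states, actions, and external parameters; transition probabilities $P(s,a,s')$; a prior $\mu_s\in\Delta(\Theta)$ for each state; reward functions $R,\widetilde{R}:S\times\Theta\times A\to\mathbb{R}$ of the principal and the agent, respectively; and a distribution of the initial state.

\subsection{Signaling}

The principal announces a Markovian signaling strategy $\pi=(\pi_s)_{s\in S}$, where $\pi_s(\theta,g)$ is the probability of sending signal $g$ in state $s$ when the parameter is $\theta$. In each step, both players see the state $s$, and a fresh $\theta\sim\mu_s$ is shown to the principal alone. The agent receives $g\sim\pi_s(\theta,\cdot)$, applies Bayes' rule, and picks an action $a$. The players collect their rewards, and the next state is drawn from $P(s,a,\cdot)$.

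\subsection{The Optimization Problem}

The principal and the agent discount their rewards by $\gamma$ and $\tg$, respectively. A far-sighted (FS) agent responds to $\pi$ by maximizing their expected discounted reward. The principal's expected discounted reward under this response is the \emph{payoff} of $\pi$. The problem {\sc OptSig-FS} asks for a strategy of maximum payoff, given as a table of rational probabilities. A $\rho$-approximation algorithm must obtain at least $\rho$ times the optimum.

\citet{gan2022} subtract the payoff of the uninformative strategy before taking this ratio. That payoff is $0$ in our instances, so the result holds with or without the subtraction.

\section{Hardness against a Far-sighted Agent}

\subsection{The Agent's Best Response}

Fix $\pi$, and let $V(s)$ be the agent's optimal value on entering $s$, before the signal arrives. If $\mu_s$ is concentrated on one parameter $\theta$, the signal in $s$ affects neither the agent's belief nor any later signal. In such a state, the agent picks an action that maximizes
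\[
Q(s,a)=\widetilde{R}(s,\theta,a)+\tg\cdot\sum_{s'\in S}P(s,a,s')\cdot V(s'),
\]
and $V(s)=\max_a Q(s,a)$. We allow ties to be broken in any way.

\subsection{Inapproximability}

\begin{theorem}
\label{thm:main}
Fix any $\gamma,\tg\in(0,1)$. Unless P $=$ NP, no polynomial-time algorithm for {\sc OptSig-FS} finds a strategy with positive payoff whenever one exists. In particular, none achieves the approximation ratio $1/\lambda^{1-\epsilon}$ for any $\epsilon>0$, or any other positive ratio. This is so already on instances in which $|\Theta|=|A|=2$, the principal's rewards lie in $\{0,1\}$, and the uninformative strategy has payoff $0$.
\end{theorem}

We reduce from {\sc Max-Cut}. An instance is an unweighted graph $(N,E)$ with $m=|E|$ edges and an integer $k\in\{1,\dots,m\}$. For $C\subseteq N$, let $\cut(C)$ be the number of edges with exactly one endpoint in $C$. Deciding whether $\cut(C)\ge k$ for some $C$ is NP-complete \citep{garey1976}. This is the only external result the proof uses.

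\subsubsection*{The Reduction}

Let $A=\{a,b\}$ and $\Theta=\{\theta_a,\theta_b\}$, and set the price of the upgrade to\footnote{As usual, numerical parameters are taken to be rational. Appendix~\ref{sc:irrational} covers an irrational $\tg$.}
\[
p=\frac{\tg^2}{2m}\cdot\left(k-\frac12\right).
\]
The states and their transitions are as follows.
\begin{itemize}
\item The play starts in $s_0$. Action $a$ (buy) gives the principal $1$ and the agent $-p$, and leads to $s_e$ for a uniformly random edge $e$. Action $b$ (decline) leads to $s_1$.

\item In $s_e$, for each $e=\{u,v\}\in E$, one action leads to $s_u$ and the other to $s_v$.

\item In $s_1$, both actions lead to $s_v$, where $v$ is a uniformly random endpoint of a uniformly random edge.

\item In $s_v$, for each $v\in N$, the prior is uniform. The agent receives $1$ if their action matches the parameter ($a$ with $\theta_a$, or $b$ with $\theta_b$) and $-1$ otherwise. Both actions lead to an absorbing state $s_X$.
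\end{itemize}
All other rewards are $0$, and all other priors are concentrated on $\theta_a$. The instance can be built in polynomial time and has $\lambda=|N|$. The payoff of a strategy is simply the probability that the agent buys.

\subsubsection*{Correctness of the Reduction}

Consider any strategy $\pi$. In $s_v$, the agent guesses the more likely parameter given the signal, so
\begin{equation}
\label{eq:x}
x_v:=V(s_v)=\frac12\sum_{g}\bigl|\pi_{s_v}(\theta_a,g)-\pi_{s_v}(\theta_b,g)\bigr|\in[0,1].
\end{equation}
Revealing the parameter gives $x_v=1$, and an uninformative signal gives $x_v=0$. Write
\[
f(\mathbf{x})=\sum_{\{u,v\}\in E}|x_u-x_v|.
\]
An agent who buys reaches the better endpoint of a random edge after two steps, and one who declines reaches a random endpoint after two steps. By \eqref{eq:choice},
\begin{align}
Q(s_0,a)-Q(s_0,b)
&=-p+\frac{\tg^2}{m}\sum_{\{u,v\}\in E}\left(\max\{x_u,x_v\}-\frac{x_u+x_v}{2}\right)\nonumber\\
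&=\frac{\tg^2}{2m}\cdot\left(f(\mathbf{x})-k+\frac12\right).
\label{eq:key}
\end{align}
The uninformative strategy has $f(\mathbf{x})=0$, so the agent declines and its payoff is $0$. We claim that the graph has a cut of size at least $k$ if and only if some strategy has positive payoff.

\paragraph{The ``only if'' direction.}
Let $\cut(C)\ge k$. Reveal the parameter in $s_v$ for every $v\in C$, and reveal nothing elsewhere. Then $f(\mathbf{x})=\cut(C)\ge k$, so \eqref{eq:key} is positive. The agent buys, and the payoff is $1$.

\paragraph{The ``if'' direction.}
Let $\pi$ have positive payoff. Then buying is optimal for the agent, so $f(\mathbf{x})>k-1$ by \eqref{eq:key}. For $t\in[0,1]$, let $C_t=\{v\in N: x_v>t\}$. The values of $t$ for which $C_t$ separates $u$ from $v$ form an interval of length $|x_u-x_v|$. Hence,
\begin{equation}
\label{eq:round}
f(\mathbf{x})=\int_0^1\cut(C_t)\,dt .
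\end{equation}
Some $t$ therefore has $\cut(C_t)>k-1$, that is, $\cut(C_t)\ge k$.

\medskip

Finally, suppose that an algorithm as in the theorem exists. Run it on our instance, compute $\mathbf{x}$ from its output by \eqref{eq:x}, and accept if $f(\mathbf{x})>k-1$. If the graph has a cut of size at least $k$, the output has positive payoff, and we accept. Otherwise, $f(\mathbf{x})\le k-1$ by \eqref{eq:round}, and we reject. This decides {\sc Max-Cut} in polynomial time and proves Theorem~\ref{thm:main}. \qed

\subsubsection*{Remarks on the Reduction}

\citet{gan2022} point out that their reduction carries over to reward poisoning and to commitment in stochastic games. So does ours. The argument uses only that the principal selects a vector $\mathbf{x}\in[0,1]^N$ and that every vector in $\{0,1\}^N$ is available. It is therefore unchanged if the principal sets the agent's reward in each $s_v$ to any number in $[0,1]$, or commits in each $s_v$ to a stationary mixture of two actions that pay the agent $0$ and $1$.

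Their instances also happen to have deterministic transitions, with a random initial state. This is not part of their theorem, but Appendix~\ref{sc:deterministic} gives a short reduction for that special case too.

\section{Conclusion}

We gave an elementary proof that optimal Markovian signaling against a far-sighted agent admits no efficient approximation. The value of a choice is a convex function of the information supplied in different states, and maximizing it encodes {\sc Max-Cut}. A single purchase decision then turns exact hardness into a gap between payoffs $0$ and $1$. The restriction to Markovian strategies matters here, since a principal who remembered the purchase could advise buyers only. The threat-based strategies of \citet{gan2022} and the history-dependent schemes of \citet{bernasconi2023} make use of this kind of memory.

\begin{thebibliography}{99}

\bibitem[Bernasconi et~al.(2023)]{bernasconi2023}
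M.~Bernasconi, M.~Castiglioni, A.~Marchesi, and M.~Mutti.
Persuading farsighted receivers in MDPs: the power of honesty.
In \emph{NeurIPS}, 2023. arXiv:2306.12221.

\bibitem[Bollini et~al.(2024)]{bollini2024}
M.~Bollini, F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and N.~Gatti.
Contracting with a reinforcement learning agent by playing trick or treat.
arXiv:2410.13520, 2024.

\bibitem[Dibangoye et~al.(2025)]{dibangoye2025}
J.~S. Dibangoye, T.~Le~Marre, O.~Sankur, and F.~Schwarzentruber.
On dynamic programming theory for leader-follower stochastic games.
arXiv:2512.05667, 2025.

\bibitem[Gan and Majumdar(2025)]{gan2025}
J.~Gan and R.~Majumdar.
Value-set iteration: computing optimal correlated equilibria in infinite-horizon multi-player stochastic games.
arXiv:2506.07186, 2025.

\bibitem[Gan et~al.(2022)]{gan2022}
J.~Gan, R.~Majumdar, G.~Radanovic, and A.~Singla.
Bayesian persuasion in sequential decision-making.
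In \emph{AAAI}, 2022. arXiv:2106.05137.

\bibitem[Garey et~al.(1976)]{garey1976}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem[Kamenica and Gentzkow(2011)]{kamenica2011}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Letchford and Conitzer(2010)]{letchford2010}
J.~Letchford and V.~Conitzer.
Computing optimal strategies to commit to in extensive-form games.
In \emph{ACM EC}, 2010.

\bibitem[Lov\'asz(1983)]{lovasz1983}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem[Zhang and Conitzer(2021)]{zhang2021}
H.~Zhang and V.~Conitzer.
Automated dynamic mechanism design.
In \emph{NeurIPS}, 2021. arXiv:2105.06008.

\bibitem[Zuckerman(2006)]{zuckerman2006}
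D.~Zuckerman.
Linear degree extractors and the inapproximability of max clique and chromatic number.
In \emph{STOC}, 2006.

\end{thebibliography}

\appendix

\section{Irrational Discount Factors}
\label{sc:irrational}

The price is the only number in the instance that depends on $\tg$, and both directions of the proof hold for any $p$ with $k-1<2mp/\tg^2<k$. These prices form an open subinterval of $(0,1/2)$ of length $\tg^2/(2m)$. Fix an integer $D>\tg^{-2}$. Then the interval contains one of the rational numbers $j/(2Dm)$, for $j=1,\dots,Dm$.

Run the algorithm with each of these prices, and accept if some output has $f(\mathbf{x})>k-1$. If the graph has a cut of size at least $k$, a price in the interval yields such an output. Otherwise, \eqref{eq:round} rules one out at every price.

\section{Deterministic Transitions}
\label{sc:deterministic}

This section is not needed for Theorem~\ref{thm:main}. We recover the ratio $1/\lambda^{1-\epsilon}$ for deterministic transitions and rational $\tg$, using a two-step variant of the reduction of \citet{gan2022}. Like theirs, it relies on the fact that a maximum independent set of an $n$-node graph is NP-hard to approximate within $1/n^{1-\epsilon}$ for every $\epsilon>0$ \citep{zuckerman2006}.

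Given a graph $(N,E)$ with $n\ge2$ nodes, let $A=N$. Keep the states $s_v$ and $s_X$, with one fixed action guessing $\theta_a$ and all others guessing $\theta_b$, so that $\lambda=n$ and \eqref{eq:x} holds. The play starts in a new state $r_v$, with a deterministic prior, for a uniformly random $v\in N$.
\begin{itemize}
\item In $r_v$, action $v$ gives the principal $1$ and the agent $0$, and leads to $s_v$.
\item In $r_v$, each action $u\ne v$ gives the principal $0$ and the agent $\tg/2$. It leads to $s_u$ if $\{u,v\}\in E$, and to $s_X$ otherwise.
\end{itemize}
Action $v$ is optimal in $r_v$ exactly when $x_v\ge1/2$ and $x_v\ge x_u+1/2$ for all neighbors $u$ of $v$. The nodes with this property form an independent set $I$, which can be computed from $\pi$ in polynomial time, and the payoff of $\pi$ is at most $|I|/n$. In particular, the uninformative strategy has payoff $0$.

Conversely, given an independent set $J$, reveal the parameter at the nodes of $J$ and reveal nothing elsewhere. Action $v$ is then strictly optimal in $r_v$ for every $v\in J$, so the payoff is at least $|J|/n$. The reduction therefore preserves approximation ratios.

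\end{document}
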